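\documentclass[a4paper,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{ex}[defn]{Example}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hk}{\mathbin{\lrcorner}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pv}{\operatorname{pv}}

\title[Full neighbourhoods of Lagrangian branes]{Full neighbourhoods and deformations of Lagrangian branes with boundary and corners in stable generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
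\maketitle

\begin{abstract}
A Lagrangian brane with boundary in a stable generalized complex (GC) manifold ends on the degeneracy locus and is not transverse to it. Kirchhoff-Lukat found a normal form on a wedge around such a brane, and classified its small deformations up to Hamiltonian isotopies inside the wedge.

We classify the GC structure on a full open neighbourhood. The complete invariant is the polar part of a logarithmic two-form on the brane, and we determine exactly which polar parts occur. The result holds for all Lagrangians meeting the degeneracy locus cleanly in positive codimension, compact or not, and for branes with corners on a self-crossing locus. For compact branes we then classify the $C^1$-small deformations up to Hamiltonian isotopy in a full neighbourhood. For branes with boundary we also show that the $L_\infty$-algebra of coisotropic deformations governs this problem and is homotopy abelian. Examples show that neither cleanness nor locality of the isotopies can be omitted.
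\end{abstract}

\tableofcontents

\section{Introduction}
A stable generalized complex manifold is symplectic away from a locus $D$ of codimension two. Its structure is encoded by a complex two-form $\sigma$ with logarithmic poles on $D$, whose imaginary part $\omega$ is an elliptic symplectic form. The theory is due to Cavalcanti and Gualtieri \cite{CG} when $D$ is smooth, and to Cavalcanti, Klaasse and Witte \cite{CKW} when $D$ has normal crossings.

Weinstein's Lagrangian neighbourhood theorem \cite{Wei} carries over to Lagrangians transverse to $D$ \cite[Theorem 3.38]{CG}, and more generally to transverse Lagrangians in symplectic Lie algebroids \cite{Smi,LLSS}. The \emph{Lagrangian branes with boundary} of Kirchhoff-Lukat \cite{KL}, which include many Lefschetz thimbles, are not covered by these results: they meet $D$ along their boundary, which has codimension one. Using a real oriented blow-up, she obtained a normal form on a \emph{wedge} around a compact brane $L$ \cite[Proposition 6.8]{KL}. She then showed that small deformations, up to Hamiltonian isotopies inside the wedge, are given by $H^1(L,\log\partial L)$ \cite[Theorem 7.2]{KL}. A wedge is not a neighbourhood of $\partial L$. The normal form on an open neighbourhood is left open in \cite[Remark 7.5]{KL}, together with the application of the $L_\infty$-theory of coisotropic deformations, which depends on it.

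This paper settles both questions. The first is solved for a larger class of Lagrangians, which may end on $D$, cross $D$ along a hypersurface, meet it transversely, or do several of these at a self-crossing of $D$. We show that the germ of the GC structure along $L$ is determined by the pull-back of $\sigma$ to $L$, modulo smooth forms. For a brane with boundary, this invariant is a nowhere vanishing closed one-form on $\partial L$, and every such form occurs. The proof uses no blow-up. Its main point is that a relative Poincar\'e lemma along $L$ holds for \emph{complex logarithmic} forms, and that Moser's method applied to $\sigma$ then produces a vector field vanishing along $L$.

\paragraph{\textbf{Summary of the paper.}}
Sections \ref{sec:prelim} and \ref{sec:branes} introduce the branes and their two-forms. The full neighbourhood theorem is Theorem \ref{thm:nbhd}. In Section \ref{sec:models} we construct all possible neighbourhoods, which completes the classification (Theorem \ref{thm:class}).

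Section \ref{sec:def} extends the deformation theorem of \cite{KL} to all compact branes in our class, and to Hamiltonian isotopies in a full neighbourhood, where a brane is free to wind around $D$ (Theorem \ref{thm:def}). Section \ref{sec:cois} returns to branes with boundary. There we show that the theorem of Sch\"atz and Zambon \cite{SZ} always applies, that small coisotropic deformations automatically keep their boundary on $D$, and that the $L_\infty$-algebra is homotopy abelian (Theorem \ref{thm:cois}). Related deformation problems in real log symplectic geometry are treated in \cite{GZ,AM}.

Section \ref{sec:global} asks whether arbitrary Hamiltonian isotopies of the ambient manifold can be allowed. They can for discs and other genus zero branes with boundary in dimension four. In general they cannot, in any even dimension from four on.

\section{Definitions and preliminary results}\label{sec:prelim}

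\subsection{Manifolds with branches}
The following notion covers both the ambient manifolds and the branes.

\begin{defn}
A \emph{manifold with branches} is a manifold with corners $X$, covered by charts $(s_1,\dots,s_m,x)$ onto open subsets of
\[ K_1\times\dots\times K_m\times\R^c,\qquad K_j\in\{[0,\infty),\R,\C\}, \]
with the following property. At each point, the set of ideals $(s_j)$ of germs of complex-valued functions, where $s_j$ runs over the coordinates vanishing there, is independent of the chart. These ideals are the \emph{branches}. The \emph{type} of a branch is $K_j$; the branch is \emph{complex} if $K_j=\C$ and \emph{real} otherwise.

A smooth map is \emph{strong} if, at each point, it pulls the branches through the image point back bijectively to the branches through that point.
\end{defn}

Write $Z_j=\{s_j=0\}$, $Z=\bigcup Z_j$ and $X^\circ=X\setminus Z$. Let $Z^\circ$ be the set of points on exactly one branch. For real $j$ put $R_j=s_j\partial_{s_j}$. For complex $j$ write $s_j=r_je^{i\theta_j}$ and put $R_j=r_j\partial_{r_j}$, $T_j=\partial_{\theta_j}$.

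The real vector fields preserving all branches are the sections of a Lie algebroid $A_X$, with local frame $R_j$, $T_j$, $\partial_x$. Their flows are strong. Along $Z_j$, the elements $R_j$ and $T_j$ of $A_X$ are independent of the chart and act as zero on functions.

We regard $A_X$-forms as singular forms on $X$, so that identities between them can be checked on $X^\circ$. The word \emph{smooth} is reserved for ordinary forms. A \emph{logarithmic} form is a complex $A_X$-form which lies locally in the algebra generated by smooth complex forms and the $d\log s_j$. Logarithmic forms are preserved by $d$ and by contraction with sections of $A_X$. Strong maps pull back both $A$-forms and logarithmic forms. For a logarithmic form $\tau$ and a complex branch,
\begin{equation}\label{eq:TR}
T_j\hk\tau=i\,R_j\hk\tau\quad\text{along }Z_j .
\end{equation}

\begin{lem}\label{lem:real}
A real logarithmic one-form $\tau$ is locally a smooth form plus $\sum_{j\text{ real}}f_j\,d\log s_j$. It is smooth if and only if $\tau(R_j)=0$ on $Z_j$ for every real $j$.
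\end{lem}
\begin{proof}
For complex $j$, let $f$ and $g$ be the coefficients of $d\log s_j$ and $d\bar s_j$. Reality gives $f=s_j\bar g$, so there is no pole along $Z_j$. The second statement is Hadamard's lemma.
\end{proof}

In a convex chart centred at a point, let $m_t$ be the dilation of all coordinates by $t$, and let $\mathcal E$ be the Euler vector field. For an $A_X$-form $\tau$, the family $m_t^*\tau$ extends smoothly to $t=0$. Its value $\tau_0$ there is a polynomial with constant coefficients in the $d\log|s_j|$ and $d\theta_j$, and in the $d\log s_j$ if $\tau$ is logarithmic. The form $m_t^*(\mathcal E\hk(\tau-\tau_0))$ vanishes at $t=0$. Cartan's formula therefore gives, for closed $\tau$,
\begin{equation}\label{eq:poincare}
\tau=\tau_0+d\mathcal H\tau,\qquad \mathcal H\tau=\int_0^1m_t^*\big(\mathcal E\hk(\tau-\tau_0)\big)\frac{dt}{t}.
\end{equation}
The operator $\mathcal H$ preserves logarithmic forms, smooth forms and real forms.

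\subsection{Stable generalized complex structures}
By \cite[Theorem 3.2]{CG} and its self-crossing version \cite[Section 4]{CKW}, the following is equivalent to the usual definition.

\begin{defn}
A \emph{stable GC manifold} is a manifold $M^{2n}$ whose branches are all complex, with a logarithmic two-form $\sigma$ such that $d\sigma$ is smooth and real and $\omega=\Im\sigma$ is non-degenerate on $A_M$. An \emph{isomorphism} is a strong diffeomorphism $\phi$ such that $\phi^*\sigma_1-\sigma_0$ is a smooth real form, the $B$-field. In particular $\phi^*\omega_1=\omega_0$.
\end{defn}

On $M$ we write $w_j$ and $D$ in place of $s_j$ and $Z$. The bundle $A_M$ is the elliptic tangent bundle. A \emph{Hamiltonian isotopy} is the flow of $X_t$, where $X_t\hk\omega=dh_t$ and $h_t\in C_c^\infty(M)$.

\section{Lagrangian branes with corners}\label{sec:branes}

\begin{defn}\label{def:brane}
A \emph{Lagrangian brane} in a stable GC manifold $M^{2n}$ is a strong embedding $\iota:L^n\to M$ of a manifold with branches such that $\iota^*\omega=0$. It is a \emph{brane with boundary} if all its branches have type $[0,\infty)$ and no two of them meet.
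\end{defn}

We identify $L$ with its image, and shrink $M$ so that $L$ is closed in it.

Suppose that $D$ is smooth. Then Definition \ref{def:brane} covers all Lagrangians with $\partial L\subset D$ which meet $D$ cleanly and have no component inside $D$. Indeed, $L\cap D$ has codimension one or two in $L$. In the first case $w|_L$ is a unit times a real coordinate, and in the second it is a complex coordinate. The disc, cylinder and M\"obius band of \cite[Example 10.1]{KL} exhibit all three types of branch. A brane with a corner is $[0,\infty)^2\subset\C^2$, with $\sigma=d\log w_1\wedge d\log w_2$.

\begin{lem}\label{lem:adapted}
Near any point, a chart $(s,x)$ of $L$ extends to an \emph{adapted} chart $(w,x,y)$ of $M$, in which $w_j|_L=s_j$ and $L=\{w_j\in K_j,\ y=0\}$.
\end{lem}
\begin{proof}
Divide generators of the branches of $M$ by suitable units, so that $w_j|_L=s_j$, and extend $x$ to $M$. Restricting to $L$ shows that a linear relation among $d\Re w_j$, $d\Im w_j$ and $dx$ at the point can only involve the $d\Im w_j$. These are independent, so $(w,x)$ is a submersion. Complete it to a chart. Then $L$ is a graph over $\{w_j\in K_j\}$, and we subtract an extension of the graphing function from the new coordinates.
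\end{proof}

Thus $A_L$ is a Lagrangian subbundle of $A_M|_L$. Its annihilator $A_L^0$ has the frame $d\theta_j$ ($j$ real), $dy_l$. Along $L$ we have
\begin{equation}\label{eq:db}
d\Im w_j=s_j\,d\theta_j\qquad(j\text{ real}).
\end{equation}

\begin{lem}\label{lem:conormal}
Let $\xi\in\Gamma(A_L^0)$ satisfy $\xi(T_j)=0$ on $Z_j$ for every real $j$. Then $\xi=df$ along $L$ for some real function $f$ vanishing on $L$.
\end{lem}
\begin{proof}
Locally $\xi=\sum a_js_j\,d\theta_j+\sum a'_l\,dy_l$. Extend the coefficients to $M$, take $f=\sum a_j\Im w_j+\sum a_l'y_l$, and use a partition of unity.
\end{proof}

\begin{defn}
A real logarithmic two-form $F$ on a manifold with branches $L$ is \emph{admissible} if $dF$ is smooth and, at every point, the covectors
\[ \alpha_j=R_j\hk F\in A_L^* \]
of the real branches through that point are linearly independent.
\end{defn}

Adding a smooth real form to $F$ does not change $\alpha_j$ along $Z_j$. For branes with boundary, the next statement is the non-vanishing of the residue in \cite[Proposition 3.6]{KL}.

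\begin{prop}\label{prop:F}
The form $F=\iota^*\sigma$ of a Lagrangian brane is admissible. For real $j$,
\begin{equation}\label{eq:alpha}
(T_j\hk\omega)|_{A_L}=\alpha_j\quad\text{along }Z_j .
\end{equation}
\end{prop}
\begin{proof}
Clearly $F$ is real and $dF$ is smooth. For $X\in A_L$, equation \eqref{eq:TR} gives $\omega(T_j,X)=\Im\big(iF(R_j,X)\big)=\alpha_j(X)$. The $T_j$ with $j$ real are independent modulo $A_L$, and $\omega$ identifies $A_M/A_L$ with $A_L^*$.
\end{proof}

\section{Lagrangian neighbourhood theorem on a full neighbourhood}\label{sec:nbhd}

\begin{thm}\label{thm:nbhd}\textbf{(Full neighbourhood theorem)}
Let $\iota_0:L\to M_0$ and $\iota_1:L\to M_1$ be Lagrangian branes, with forms $F_0$ and $F_1$. There is an isomorphism $\phi$ between open neighbourhoods of their images with $\phi\iota_0=\iota_1$ if and only if $F_1-F_0$ is smooth. In that case the $B$-field of $\phi$ pulls back to $F_1-F_0$.
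\end{thm}

We need two lemmas. The first adapts the relative Poincar\'e lemma for cones (compare \cite{Giv}). The second is the usual argument that softness of a sheaf is a local property \cite[II.3.4]{God}.

\begin{lem}\label{lem:rel}
A closed logarithmic form $\tau$ of positive degree near a brane, with $\iota^*\tau=0$, equals $d\eta$ near the brane for a logarithmic form $\eta$ with $\iota^*\eta=0$. The same holds for smooth real forms.
\end{lem}
\begin{proof}
Consider the complex of sheaves on $L$ of germs of logarithmic forms on $M$ with zero pull-back. We check that it is exact on stalks.

In a centred adapted chart $L$ is a cone, so $\iota^*$ commutes with $m_t^*$ and $\mathcal H$. If $\iota^*\tau=0$, then $\iota^*\tau_0=0$. This forces $\tau_0=0$, because the forms $\iota^*d\log w_j=d\log s_j$ are linearly independent. For closed $\tau$, equation \eqref{eq:poincare} now gives $\tau=d\mathcal H\tau$ with $\iota^*\mathcal H\tau=0$. In degree zero it gives $\tau=0$.

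The sheaves are fine, so the complex of global sections is exact as well. Global sections are germs of forms along $L$. The proof for smooth real forms is identical.
\end{proof}

\begin{lem}\label{lem:patch}
Let $\mathcal S$ be a sheaf on $L$. Suppose that $L$ is covered by open sets over each of which $\mathcal S$ has a section, and over which its sections are tuples of germs of functions, closed under $(f,f')\mapsto\chi f+(1-\chi)f'$ for cut-off functions $\chi$. Then $\mathcal S$ has a global section.
\end{lem}
\begin{proof}
Choose a locally finite cover by compact sets $C_\nu$, each inside one of the given open sets. Let $f$ be a section near $C=C_1\cup\dots\cup C_{\nu-1}$, and $f'$ a section near $C_\nu$. Take $\chi$ equal to $1$ near $C$ and supported in the domain of $f$. Then $\chi f+(1-\chi)f'$ extends the germ of $f$ along $C$ to $C\cup C_\nu$. Local finiteness gives a global section.
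\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nbhd}]
Necessity and the last statement follow by pulling back to $L$. Suppose that $F_1-F_0$ is smooth, so that the two branes have the same $\alpha_j$.

\emph{Step 1: matching to first order.}
Define an isomorphism $\Lambda$ from the annihilator of $A_L$ in $A_{M_1}^*$ to the one in $A_{M_0}^*$ by
\[ \Lambda(X\hk\omega_1)=X\hk\omega_0,\qquad X\in A_L . \]
Call the germ of a strong map $\phi$ from $M_0$ to $M_1$ \emph{compatible} if $\phi\iota_0=\iota_1$ and $\phi^*=\Lambda$ on the annihilator.

Extend a chart of $L$ to adapted charts $(w,x,y)$ of $M_0$ and $(w',x',y')$ of $M_1$. The strong germs with $\phi\iota_0=\iota_1$ are the maps
\begin{equation}\label{eq:uvg}
w_j'=w_je^{u_j},\qquad x'=x+v,\qquad y'=g,
\end{equation}
where $u,v,g$ vanish on $L$. Such a germ is compatible exactly when, along $L$,
\begin{equation}\label{eq:jets}
d\Im u_j=\Lambda\,d\theta_j'-d\theta_j\quad(j\text{ real}),\qquad dg_l=\Lambda\,dy_l'.
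\end{equation}
By \eqref{eq:alpha}, we have $(\Lambda\xi)(T_k)=\xi(T_k')$ on every real $Z_k$. So the right-hand sides of \eqref{eq:jets} vanish on $T_k$ along $Z_k$, and Lemma \ref{lem:conormal} provides local solutions. Since $u,v,g$ vanish on $L$, the conditions survive combination with cut-off functions. Lemma \ref{lem:patch} gives a compatible germ $\phi$ along all of $L$.

By \eqref{eq:db}, over $L^\circ$ the matrix of $\phi^*$ in the conormal frames $(d\Im w_j,dy)$ is conjugate to the matrix of $\Lambda$ in the frames $(d\theta_j,dy)$. By continuity the two determinants agree on all of $L$. Hence $\phi$ is a local diffeomorphism along $L$, and so a diffeomorphism between neighbourhoods.

We may now assume that $M_0=M_1$ and that $X\hk\omega_0=X\hk\omega_1$ for all $X\in A_L$. For each $\omega_t=(1-t)\omega_0+t\omega_1$, the subbundle $A_L$ is isotropic and pairs perfectly with $A_M/A_L$. So all $\omega_t$ are non-degenerate near $L$.

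\emph{Step 2: a primitive vanishing along $L$.}
Extend $F_1-F_0$ to a smooth real form $B_0$, and put $\tau=\sigma_1-\sigma_0-B_0$. Then $\iota^*\tau=0$, and $d\tau$ is smooth and real. Lemma \ref{lem:rel} gives a smooth real $B_1$ with $dB_1=d\tau$ and $\iota^*B_1=0$. Applying it again, to $\tau-B_1$, we obtain
\[ \sigma_1-\sigma_0=B+d\eta,\qquad B=B_0+B_1,\qquad \iota^*\eta=0, \]
with $\eta$ logarithmic.

Along $L$, the form $\Im\eta$ is a section of $A_L^0$. On a real $Z_j$, equation \eqref{eq:TR} gives $\Im\eta(T_j)=\Re\eta(R_j)=0$. By Lemma \ref{lem:conormal}, $\Im\eta=df$ along $L$. After replacing $\eta$ by $\eta-i\,df$, the section $\Im\eta$ of $A_M^*$ vanishes at every point of $L$.

\emph{Step 3: Moser's method.}
Define $X_t\in\Gamma(A_M)$ by $X_t\hk\omega_t=-\Im\eta$. It vanishes along $L$, so its flow $\psi_t$ exists for $t\in[0,1]$ near $L$ and fixes $L$. With $\sigma_t=(1-t)\sigma_0+t\sigma_1$,
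\[ \frac{d}{dt}\psi_t^*\sigma_t=\psi_t^*\big(d(X_t\hk\sigma_t+\eta)+X_t\hk d\sigma_t+B\big). \]
The logarithmic one-form $X_t\hk\sigma_t+\eta$ is real, and hence smooth by Lemma \ref{lem:real}. So the right-hand side is smooth and real, and $\psi_1$ is an isomorphism.
\end{proof}

\begin{ex}\textbf{(Cleanness is necessary)}
On $\C^2$ take $\sigma=d\log w\wedge dz$, where $z=x+iy$. The Lagrangian $L=\{w=y^2,\ y\ge0\}$ has $L\cap D=\partial L$, but is tangent to $D$. The diffeomorphism $(x,y)\mapsto(x,2y)$ of $L$ preserves the ideal $(w|_L)$ and the form $\sigma|_L=2\,d\log y\wedge dx$. It does not extend to an isomorphism of neighbourhoods. An extension would preserve the residue $dz$ on $D$, and so act as the identity on $T_qD=T_qL$ for $q\in\partial L$.
\end{ex}

\section{Local models and classification of neighbourhoods}\label{sec:models}

\subsection{The Darboux model}
\begin{lem}\label{lem:darboux}
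Let $F$ be admissible and $q\in L$. In some chart centred at $q$, the form $F$ differs by a smooth real form from
\[ F'=\sum_{j<k}c_{jk}\,d\log s_j\wedge d\log s_k+\sum_jd\log s_j\wedge d\ell_j . \]
The sums run over real branches, $(c_{jk})$ is a constant real skew matrix, and the $\ell_j$ are linear functions of $x$.
\end{lem}
\begin{proof}
Subtracting a smooth primitive of $dF$, we may assume that $F$ is closed. Apply \eqref{eq:poincare}. The constant part of $F$ is real, so it involves only real branches and has the form of the first sum. By Lemma \ref{lem:real}, $\mathcal HF=-\sum f_j\,d\log s_j$ up to a smooth form. Let $\ell_j$ be the part of $df_j(q)$ involving $x$, and put
\[ \eta=-\sum_j\big(f_j-f_j(q)-\ell_j\big)\,d\log s_j,\qquad F_t=F'+t\,d\eta. \]
Then $F_1-F$ is smooth. Both $\eta$ and $d\eta$ vanish at $q$ as $A_L$-forms, so the forms $R_j\hk F_t$ are independent near $q$.

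Choose $X_t\in\Gamma(A_L)$ vanishing at $q$, with $F_t(R_j,X_t)=\eta(R_j)$ for all real $j$. By Lemma \ref{lem:real}, $X_t\hk F_t+\eta$ is smooth. The flow of $X_t$ therefore pulls $F_1$ back to $F'$ up to a smooth form.
\end{proof}

In this chart, $\alpha_j$ extends to the closed form $\sum_kc_{jk}\,d\log s_k+d\ell_j$. Complete these forms to a frame of $A_L^*$ by forms $\gamma_l$ with constant coefficients. On $\C^m\times\R^c$, read $d\log|s_k|$ as $d\log r_k$. Each $\gamma_l$ is then the imaginary part of a closed logarithmic form $\hat\gamma_l$, since $d\log r=\Im(i\,d\log w)$ and $d\theta=\Im\,d\log w$. Introduce one new coordinate $y_l$ for each $\gamma_l$, and set
\[ \sigma'=\sum_{j<k}c_{jk}\,d\log w_j\wedge d\log w_k+\sum_jd\log w_j\wedge d\ell_j+\sum_ldy_l\wedge\hat\gamma_l . \]
This form is closed and restricts to $F'$ on $\{w_j\in K_j,\ y=0\}$. Its imaginary part
\begin{equation}\label{eq:model}
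\omega'=\sum_{j\text{ real}}d\theta_j\wedge\alpha_j+\sum_ldy_l\wedge\gamma_l
\end{equation}
is non-degenerate. By Theorem \ref{thm:nbhd}, every brane has adapted charts in which $\omega=\omega'$. We call them \emph{Darboux charts}.

\begin{thm}\label{thm:class}\textbf{(Classification of neighbourhoods)}
Every admissible form on a manifold with branches $L$ is the form of a Lagrangian brane. Consequently, isomorphism classes of germs of stable GC manifolds along a brane $L$, relative to $L$, are in bijection with admissible forms on $L$ modulo smooth real forms.
\end{thm}
\begin{proof}
Call an open set $O\subset L$ \emph{realised} if $F|_O$ is the form of a brane. Small open sets are realised by $\sigma'$ plus a smooth real form. By dimension theory, $L$ is a union of $n+1$ open sets, each a disjoint union of such small sets. So it suffices to show that $O=O_1\cup O_2$ is realised when $O_1$ and $O_2$ are realised, say in $M_1$ and $M_2$.

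Theorem \ref{thm:nbhd} gives an isomorphism $\phi$ between neighbourhoods of $O_1\cap O_2$. Choose a continuous $\mu:O\to[0,1]$ with $\{\mu<1\}\subset O_1$ and $\{\mu>0\}\subset O_2$. By Tietze's theorem it has extensions $\mu_a$ to $M_a$ such that $\mu_1=\mu_2\phi$ on an open neighbourhood $W$ of $\mu^{-1}[\frac13,\frac23]$ in $M_1$. Use $\phi$ to glue
\[ \{\mu_1<\tfrac13\}\cup\big(W\cap\{\mu_1<\tfrac23\}\big)\quad\text{to}\quad\{\mu_2>\tfrac23\}\cup\big(\phi(W)\cap\{\mu_2>\tfrac13\}\big) \]
along the parts where $\frac13<\mu_a<\frac23$. The result contains $O$. It is Hausdorff, since two points either lie in one of the pieces or are separated by the function assembled from $\mu_1,\mu_2$.

On the overlap the two logarithmic forms differ by a smooth real form with zero pull-back to $O$. Combining them by a partition of unity gives a stable GC structure which realises $F|_O$.
\end{proof}

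\subsection{Branes with boundary}
For a brane with boundary, $\alpha=R\hk F$ is a nowhere vanishing closed one-form on $N=\partial L$. It determines $F$ modulo smooth forms.

Conversely, given such an $\alpha$, there is an explicit model. Choose a collar $N\times[0,3)$ with coordinate $s$, and a vector field $\nu$ on $N$ with $\alpha(\nu)=1$. Let $Q\subset T^*N$ be the annihilator of $\nu$, with tautological one-form $\lambda_Q$. On $Y=\C\times\R\times Q$ put
\[ \sigma_Y=d\log w\wedge(\alpha-i\,dy)+i\,d\lambda_Q,\qquad \Im\sigma_Y=d\theta\wedge\alpha+dy\wedge d\log r+d\lambda_Q . \]
Over the collar, write the elements of $A_L^*=T^*L(\log\partial L)$ as $\theta\alpha+y\,d\log s+\xi$ with $\xi\in Q$. The map
\[ (s,\theta,y,\xi)\mapsto(se^{i\theta},y,\xi) \]
pulls $\Im\sigma_Y$ back to the canonical symplectic form.

Let $W$ be the complement of $\{s\le2,\ |\theta|\ge\pi/4\}$ in $A_L^*$. Use the above map to glue $W|_{L^\circ}$ to $\{|w|<1\}\subset Y$ along $\{0<s<1\}$. This gives a manifold $M_\alpha\supset L$ with an elliptic symplectic form $\omega$, and a map $\Psi_\alpha:W\to M_\alpha$. Let $\chi(r)$ be a cut-off function equal to $1$ near $0$ and supported in $r<1$. Then $\chi\Re\sigma_Y+i\omega$ is a stable GC structure on $M_\alpha$, in which $L$ is a brane with residue $\alpha$.

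\begin{cor}\label{cor:bdy}
A brane with boundary and residue $\alpha$ has an open neighbourhood isomorphic to an open neighbourhood of $L$ in $M_\alpha$. In particular:
\begin{enumerate}
\item A compact manifold occurs as a brane with boundary if and only if each boundary component fibres over $S^1$.
\item In dimension four, the germ along a compact brane with boundary is classified by the surface $L$, the orientations given by $\alpha$ to its boundary circles, and the periods of $\alpha$ on them.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:nbhd}. For (i), use Tischler's theorem \cite{Tis} that a closed manifold with a nowhere vanishing closed one-form fibres over $S^1$. For (ii), two positive one-forms of equal integral on an oriented circle are isotopic, and the isotopy extends over a collar.
\end{proof}

\begin{ex}
For $c>0$, give $\C^2$ the form $\sigma=ic\,dz_1\wedge dz_2/(1-z_1z_2)$. The disc $\{z_2=\bar z_1,\ |z_1|\le1\}$ is a brane with boundary and has period $2\pi c$. So every disc brane with boundary in a stable GC four-manifold has this holomorphic model on an open neighbourhood, for a unique $c$.
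\end{ex}

\begin{rmk}
In contrast with the transverse case, the Poisson structure cannot be linearised along a brane with a real branch. A fibrewise linear Poisson structure on a bundle of rank $n$ over an $n$-manifold has a Pfaffian which is constant on the fibres. Its degeneracy locus would thus have codimension one over the real branch.
\end{rmk}

\section{Small deformations of Lagrangian branes}\label{sec:def}

\subsection{Polar charts}
The total space of $p:A_L^*\to L$ is a manifold with branches $(p^*s_j)$. It carries a tautological one-form $\lambda$, with $d\lambda$ non-degenerate. Over a real $Z_j$, let $\alpha_j^\uparrow$ be the vertical vector field of translation by $\alpha_j$. Then $\alpha_j^\uparrow\hk d\lambda=p^*\alpha_j$.

\begin{defn}
A \emph{polar chart} is a strong map $\Psi$ from a neighbourhood of the zero section in $A_L^*$ to $M$, extending $\iota$, such that $\Psi^*\omega=d\lambda$ and $\Psi_*\alpha_j^\uparrow=T_j$ over every real $Z_j$.
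\end{defn}

The map $\Psi_\alpha$ is an example, and its image is a wedge in the sense of \cite{KL}. The condition on $T_j$ is what allows us to work in the $C^1$-topology.

\begin{prop}
Every Lagrangian brane has a polar chart.
\end{prop}
\begin{proof}
Consider germs of strong maps $\Psi$ extending $\iota$ such that:
\begin{enumerate}[label=(\alph*)]
\item $X\hk\Psi^*\omega=X\hk d\lambda$ for all $X\in A_L$, along the zero section;
\item $\Psi_*\alpha_j^\uparrow=T_j$ and $\Psi^*(T_j\hk\omega)=p^*\alpha_j$ over every real $Z_j$.
\end{enumerate}
In a Darboux chart, send $\sum\theta_j\alpha_j+\sum y_l\gamma_l$ to the point with the same $x$ and $y$, with $w_j=s_je^{i\theta_j}$ for real $j$ and $w_j=s_j$ for complex $j$. By \eqref{eq:model} this is a local solution.

In the same chart, write a general $\Psi$ as $(s_je^{u_j},x+v,g)$, with $u,v,g$ vanishing on the zero section. Condition (a) prescribes $d\Im u_j$ ($j$ real) and $dg$ along the zero section. Condition (b) says that over $Z_j$
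\[ \alpha_j^\uparrow u_k=i\delta_{jk},\qquad \alpha_j^\uparrow v=\alpha_j^\uparrow g=0,\qquad \sum_{k\text{ real}}c_{jk}\Re u_k+\ell_j(v)=0 . \]
For the last equation, note that $\Psi^*(T_j\hk\omega)-p^*\alpha_j$ is the differential of its left-hand side. All these conditions survive combination with cut-off functions pulled back from $L$. Lemma \ref{lem:patch} gives a global $\Psi$ satisfying (a) and (b).

Put $\tau=\Psi^*\omega-d\lambda$. By (a), the forms $\omega_t=d\lambda+t\tau$ are non-degenerate near the zero section, and $\tau$ pulls back to zero on it. By (b), $\alpha_j^\uparrow\hk\tau=0$ over $Z_j$. The homotopy operator of fibrewise dilation gives a primitive $\eta$ of $\tau$ which vanishes along the zero section and satisfies $\eta(\alpha_j^\uparrow)=0$ over $Z_j$.

Define $Y_t$ by $Y_t\hk\omega_t=-\eta$. Over $Z_j$ we have $p^*\alpha_j(Y_t)=\omega_t(\alpha_j^\uparrow,Y_t)=0$. Since $\alpha_j$ has closed local extensions, the flow $\psi_t$ of $Y_t$ preserves $p^*\alpha_j$ over $Z_j$. So $\Psi\psi_1$ pulls $\omega$ back to $d\lambda$ and satisfies the second equation in (b). The first equation follows by taking symplectic duals.
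\end{proof}

From now on let $L$ be compact, and fix a polar chart $\Psi$. In an adapted chart, introduce polar coordinates $w_j=\rho_je^{i\theta_j}$ for real $j$, with $\rho_j\in K_j$ and $|\theta_j|<\pi/2$. Then $\Psi$ has a lift $\tilde\Psi$ to these coordinates, given by $\rho_j=s_je^{\Re u_j}$ and $\theta_j=\Im u_j$. The lift is the identity on $L$, and by (a) it is invertible on normal bundles. It is therefore a diffeomorphism near the zero section. The projection $P=p\tilde\Psi^{-1}$ satisfies
\begin{equation}\label{eq:P}
\partial_{\theta_j}P=0\quad\text{where }\rho_j=0 .
\end{equation}

Fix a relatively compact open neighbourhood $V_0$ of the zero section, so thin that any two points near $\overline{V_0}$ with the same image under $\Psi$ lie in one such coordinate domain. Their polar coordinates can differ only in those $\theta_j$ for which $\rho_j=0$. So they lie in the same fibre of $p$, and differ by a combination of the $\alpha_j$. In particular, $\Psi$ is injective on $V_0|_{L^\circ}$.

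\subsection{The deformation theorem}
For an $A_L$-one-form $\beta$ with values in $V_0$, write $L_\beta=\Psi(\beta(L))$.

\begin{thm}\label{thm:def}\textbf{(Small deformations in a full neighbourhood)}
Let $L$ be a compact Lagrangian brane, and let $U$ be a sufficiently small open neighbourhood of $L$ in $M$. Let $V\subset V_0$ be a fibrewise convex open neighbourhood of the zero section with $\Psi(V)\subset U$.
\begin{enumerate}
\item For every closed section $\beta$ of $V$, the map $\Psi\beta$ is a Lagrangian brane. Every Lagrangian brane $e:L\to M$ sufficiently $C^1$-close to $\iota$ has image $L_\beta$ for a unique such $\beta$.
\item A Hamiltonian isotopy can move $L_\beta$ to $L_{\beta'}$ within $U$ if and only if $[\beta]=[\beta']$ in $H^1(A_L)$.
\end{enumerate}
The moduli space is thus a convex neighbourhood of $0$ in $H^1(A_L)$. For a brane with boundary, $H^1(A_L)=H^1(L,\log\partial L)$.
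\end{thm}

\begin{proof}[Proof of (i)]
The map $\Psi\beta$ is strong and injective, and $(\Psi\beta)^*\omega=d\beta=0$. The kernel of the differential of the polar coordinate map is spanned by the $\partial_{\theta_j}$ with $\rho_j=0$. So \eqref{eq:P} and $P\tilde\Psi\beta=\mathrm{id}$ show that $\Psi\beta$ is an immersion.

Now let $e$ be $C^1$-close to $\iota$, and work in finitely many adapted charts. Since $d(e^*w_j)$ is close to $ds_j$, the branch $(w_j)$ pulls back to $(s_j)$. Write $e^*w_j=s_ja_j$. By the mean value inequality, $a_j-1$ is $C^0$-small. Hence so is
\[ s_j\,da_j=d(e^*w_j-s_j)-(a_j-1)\,ds_j . \]
Thus $e$ has a lift $\tilde e$ to polar coordinates, with $\rho_j=s_j|a_j|$ and $\theta_j=\arg a_j$. Here $\rho_j$ is $C^1$-close to $s_j$, while $\theta_j$ and $\rho_j\,d\theta_j$ are $C^0$-small.

By \eqref{eq:P}, $\partial_{\theta_j}P$ is divisible by $\rho_j$. So $g=P\tilde e$ is $C^1$-close to the identity. The local maps $\tilde\Psi^{-1}\tilde e$ agree on $L^\circ$, and therefore everywhere. Consequently $g$ is a globally defined strong map, and hence a diffeomorphism of $L$. Then $\beta=\tilde\Psi^{-1}\tilde eg^{-1}$ is a section of $V$ with $\Psi\beta=eg^{-1}$, and $d\beta=(eg^{-1})^*\omega=0$. Uniqueness follows from the injectivity of $\Psi$ over $L^\circ$.
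\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $\beta'-\beta=df$, and put $e_t=\Psi(\beta+t\,df)$. Then $e_t^*(\dot e_t\hk\omega)=df$. Choose $h_t\in C_c^\infty(U)$ with $h_te_t=f$, and let $X_t$ be its Hamiltonian vector field. The difference $X_t-\dot e_t$ is $\omega$-orthogonal to the Lagrangian subbundle $e_{t*}A_L$. It therefore equals $e_{t*}Y_t$ for some $Y_t\in\Gamma(A_L)$. Since $Y_t$ is complete, the flow of $X_t$ carries $e_0(L)$ to $e_t(L)$.

Conversely, let $\phi_t$ be generated by $h_t$, and suppose that $e_t=\phi_t\Psi\beta$ stays in $U$ and ends with image $L_{\beta'}$. Put $\delta=\beta'-\beta$. We impose finitely many conditions on $U$. Each holds for all small $U$, independently of $\beta$, $\beta'$ and $\phi_t$.

The first condition is that the types of the branches through $L$ extend to a locally constant labelling of the branches of $D\cap U$. Every embedding below is joined to $\iota$ through strong maps into $U$, and so respects this labelling.

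\emph{Step 1: $\delta$ is smooth.}
On a component of $Z^\circ$, let $E$ denote $R_j$, or $T_j$ if the branch is complex. By \eqref{eq:poincare}, the residues $\delta(E)$ are constant on the component, and $\delta$ is smooth if they all vanish.

The set $G=\Psi(V_0|_{Z^\circ})$ is open in $D$, and $p$ descends to a smooth retraction $P:G\to Z^\circ$. Since $\alpha_j(R_j)=0$, the function $\xi\mapsto\xi(E)$ descends to a function $y_E$ on $G$. From $\Psi^*\omega=d\lambda$ we get $dy_E=-E\hk\omega$.

Choose a closed ball $K$ in each of the finitely many components of $Z^\circ$. We require that $U$ avoid the compact set $\Psi(\overline{V_0}|_K)\setminus G$, which is disjoint from $L$. Then $P^{-1}(K)\cap U$ is closed in $U$.

Write $f(q,t)=e_t(q)$. The set $f^{-1}P^{-1}(K)$ is compact. It lies in $Z^\circ\times[0,1]$, in components of the same type as $K$. For generic $z$ in the interior of $K$, the set $f^{-1}P^{-1}(z)$ is thus a compact one-manifold. It has exactly two boundary points, with images $\Psi(\beta(z))$ and $\Psi(\beta'(z))$, so an arc joins them.

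The function $y_Ef$ is constant on this arc. Indeed, $E$ lies in the Lagrangian subspace $e_{t*}A_L$, and $\omega(E,\dot e_t)=-dh_t(E)=0$. Hence $\delta(E)=0$.

\emph{Step 2: the periods of $\delta$ vanish.}
The orientation cover of $L$ extends over a neighbourhood, and a closed smooth form is exact if its lift is. So we may assume that $L$ is oriented, and also that it is connected. The space $H_1(L;\R)$ is spanned by finitely many embedded interior loops $\gamma$ which meet $Z$ only transversely, at points of $Z^\circ$ of type $\R$.

By \eqref{eq:model}, $\omega$ has an $A_M$-primitive near each point of $\gamma$. We may arrange that the domains overlap only in pairs, in contractible sets disjoint from $D$. The primitives then patch to a primitive $\lambda_\gamma$ on a neighbourhood of $\gamma$ in $M$.

Let $c$ be the pull-back, under a tubular projection to $L$, of a Thom form of $\gamma\subset L$ with small support. For small $U$ it extends by zero to a closed $(n-1)$-form on $U$. Its support lies in the domain of $\lambda_\gamma$, and meets $D$ only at smooth points labelled $\R$. For a brane $e$ in $U$ respecting the labelling, define
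\[ I(e)=\pv\int_Le^*(\lambda_\gamma\wedge c). \]
The integrand vanishes near $\partial L$ and has at most a simple pole along an interior hypersurface. For such forms the principal value is independent of the defining function, and it vanishes on differentials of forms of the same kind. Along a family of Lagrangian branes, Cartan's formula therefore gives
\[ \frac d{dt}I(e_t)=\pv\int_Le_t^*(\dot e_t\hk\omega)\wedge e_t^*c . \]
For the Hamiltonian family, the integrand is $d(h_te_t)\wedge e_t^*c$, so $I$ is constant. For the family $\Psi(\beta+t\delta)$, homotopy invariance shows that the integral is $\int_L\delta\wedge\iota^*c=\int_\gamma\delta$. Hence
\[ I(e_1)=I(\Psi\beta),\qquad I(\Psi\beta')-I(\Psi\beta)=\int_\gamma\delta . \]

Finally, $e_1=\Psi\beta'g$ for a strong diffeomorphism $g$ of $L$. Let $c_0$ be the pull-back to $U$ of a bump $n$-form at a point of $L^\circ$. Since $\int_Le^*c_0$ is constant along all our families, $g$ preserves the orientation. Thus $I(e_1)=I(\Psi\beta')$, and $\int_\gamma\delta=0$. So $\delta$ is exact.
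\end{proof}

\section{Coisotropic deformations of branes with boundary}\label{sec:cois}
Let $L$ be a compact brane with boundary, and let $\Pi=\omega^{-1}$ be the Poisson structure. A tubular neighbourhood equips $\Gamma(\wedge NL)$ with the $L_\infty$-structure of Oh--Park and Cattaneo--Felder \cite{OP,CF}, given by the higher derived brackets of $\Pi$. By a tubular neighbourhood we mean one of an open extension of $L$, so that its image is an open neighbourhood of $L$.

We use two results. The first is \cite[Theorem 1.12]{SZ}. Suppose that $\Pi$ is \emph{fibrewise entire}, meaning that its coefficients are given by convergent power series on the fibres of the neighbourhood. Then the Maurer--Cartan series of $-\zeta$ converges for every section $\zeta$ with graph in the neighbourhood, and its limit is zero exactly where that graph is coisotropic.

The second is due to Voronov \cite{Vor}; see also \cite[Theorem 1.1]{Ban}. If a differential graded Lie subalgebra $\mathfrak k\subset\mathfrak g$ has an abelian complement, then the derived brackets on the complement model the homotopy fibre of $\mathfrak k\to\mathfrak g$.

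\begin{thm}\label{thm:cois}\textbf{(Coisotropic deformations)}
The brane $L$ has a tubular neighbourhood with the following properties.
\begin{enumerate}
\item $\Pi$ is fibrewise entire, and fibrewise polynomial near $\partial L$.
\item For a $C^1$-small $\zeta\in\Gamma(NL)$, the section $-\zeta$ is a Maurer--Cartan element if and only if the graph of $\zeta$ is a Lagrangian brane with boundary. In particular, its boundary then lies on $D$.
\item The $L_\infty$-algebra $\Gamma(\wedge NL)$ is quasi-isomorphic to the complex $\Omega^\bullet(L,\log\partial L)$ with all higher brackets zero.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary \ref{cor:bdy} we may work in $M_\alpha$. Over the collar, $NL$ has fibre coordinates $(b,y,\xi)$, with $b=\Im w$ near $\partial L$. The anchor gives a bundle map $\mathsf a:A_L^*\to NL$, which is invertible over $L^\circ$. With $u$ denoting the coefficient of $\alpha$, we take $b$ so that $\mathsf a(u,y,\xi)=(su,y,\xi)$.

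Let $\chi(s)$ be a cut-off function as in Section \ref{sec:models}. Define a germ of a strong diffeomorphism of $A_L^*$ by
\[ \kappa(s,u,y,\xi)=\Big(s\sqrt{1+\chi u^2},\ \chi\arctan u+(1-\chi)u,\ y,\ \xi\Big) \]
over the collar, and by the identity elsewhere. Where $\chi=1$, the map $\Psi_\alpha\kappa\mathsf a^{-1}$ is
\[ (s,b,y,\xi)\mapsto(s+ib,y,\xi). \]
So it extends across $s=0$ to a tubular neighbourhood embedding.

(i) Let $\Pi_0$ be the canonical Poisson structure on $A_L^*$. Over the collar, in the frame $s\partial_s$, $\partial_\theta$, $\partial_y$ and coordinate fields of $Q$, its coefficients are affine in $\xi$ and independent of $s,\theta,y$. The fields $r\partial_r$ and $\partial_\theta$ are linear on $\C$, so $\Pi$ is fibrewise polynomial near $\partial L$. Elsewhere $\Pi=\mathsf a_*\kappa^*\Pi_0$. The map $\kappa$ and its inverse Jacobian are analytic in the fibre variables, with a uniform radius of convergence.

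(ii) Branes are coisotropic, by continuity. By (i) and \cite{SZ}, it remains to show that a $C^1$-small coisotropic graph $e:L\to M$ is a brane. Away from $D$ it is Lagrangian, so $e^*\sigma$ is real there.

The form $w\sigma$ is smooth near $\partial L$, and $\iota^*(w\sigma)(\partial_s,\nu)=1$. Hence $e^*(w\sigma)(\partial_s,\nu)$ has positive real part on $\partial L$. At a point of $\partial L$ where $b\neq0$, we would have $e^*w=ib$, and this number would be purely imaginary. So $b=0$ on $\partial L$. Then $e^*w=s(1+ib/s)$ generates $(s)$, and $e$ is a brane with boundary.

(iii) Let $\mathfrak g$ consist of the germs of logarithmic multivector fields along the zero section of $A_L^*$, with differential $[\Pi_0,\cdot\,]$. Let $\mathfrak k$ be the kernel of the normal projection $\mathfrak g\to\Gamma(\wedge A_L^*)$. The fibrewise constant vertical multivector fields form an abelian complement to $\mathfrak k$. Since $\Pi_0$ is linear, its only derived bracket is $d$, up to sign.

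The image of this complement under $\kappa$ is a second abelian complement. By Voronov's theorem, the derived brackets of $\kappa^*\Pi_0$ on $\Gamma(\wedge A_L^*)$ are therefore quasi-isomorphic to the abelian structure. The map $\wedge\mathsf a$ is a strict morphism from these brackets to those of $\Pi$, because it identifies them over $L^\circ$.

It remains to see that $\wedge\mathsf a$ is a quasi-isomorphism. It identifies $\Gamma(\wedge NL)$ with the complex of forms which near $\partial L$ are $\tau+s^{-1}\alpha\wedge\tau'$, with $\tau,\tau'$ logarithmic. Contraction with $s\partial_s$ descends to the quotient by the logarithmic forms. On that quotient the Lie derivative along $s\partial_s$ acts as $-1$. By Cartan's formula the quotient is acyclic.
\end{proof}

\section{Hamiltonian isotopies of the whole manifold}\label{sec:global}

\begin{prop}
Let $\dim M=4$, and let $L$ be a compact brane with boundary for which $H^1(L;\R)\to H^1(\partial L;\R)$ is injective. For instance, $L$ may be connected of genus zero with non-empty boundary. Then, for $\Psi=\Psi_\alpha$ and small $V$, Theorem \ref{thm:def}(ii) holds with $U=M$.
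\end{prop}
\begin{proof}
Only the ``only if'' part needs proof. Near a boundary circle write $\alpha=dx$, with $x\in\R/\ell\mathbb Z$. Then $\omega=d\theta\wedge dx+dy\wedge d\log r$, and the Hamiltonian vector field of $h$ is
\[ h_x\,\partial_\theta-h_\theta\,\partial_x+rh_r\,\partial_y-h_y\,r\partial_r . \]
A Hamiltonian isotopy thus fixes $D$ pointwise here. It rotates the normal rays by the angle $\partial_xH$, where $H=\int_0^1h_t\,dt$.

The brane $L_\beta$ has its boundary circle at $y=\beta(R)$, and leaves $D$ at the angle $\beta(\partial_x)$. Suppose that the isotopy takes $L_\beta$ to $L_{\beta'}$. Then $\delta=\beta'-\beta$ has zero residues, so it is smooth. On the circle, $\delta(\partial_x)-\partial_xH=2\pi k$ for an integer $k$. Integrating gives $\oint\delta=2\pi k\ell$. Since $|\delta(\partial_x)|<\pi/2$, we have $k=0$. So $\delta$ is exact on $\partial L$, and hence on $L$.
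\end{proof}

\begin{ex}\textbf{(Locality is necessary)}
Let $L_0$ be a compact connected brane with boundary, of any dimension $n\ge2$. We modify it inside one Darboux ball to obtain a brane for which Theorem \ref{thm:def}(ii) fails with $U=M$.

The product torus in $T^*\R^n=\C^n$ meets the zero section transversely in $2^n$ points. Polterovich surgery \cite{Pol} at all of them gives a connected embedded Lagrangian $\Sigma$, equal to the zero section outside a compact set. It has $T^n$ as a connected summand, so it carries a compactly supported closed one-form $\beta$ with a non-zero period.

Take a Weinstein neighbourhood of a ball $\Delta\subset L_0^\circ$. Insert two small translated copies of $\Sigma$ over two disjoint small balls in $\Delta$, and call the resulting brane $L$. Choose a compactly supported isotopy of $\Delta$ which exchanges the two balls and moves each by translations. Its cotangent lift, cut off in the fibres, is a Hamiltonian isotopy of $M$. The end map $\phi$ preserves $L$ and exchanges the two copies.

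Place $\beta$ on the first copy. For small $t\neq0$, Theorem \ref{thm:def}(i) gives $\phi(L_{t\beta})=L_{\beta'}$. The form $\beta'$ vanishes on the first copy, so $[\beta']\neq[t\beta]$. Thus there are Hamiltonian isotopic deformations of $L$, arbitrarily close to $L$, with different classes.
\end{ex}

\section{Conclusions and Outlook}
The germ of a stable GC manifold along a clean Lagrangian brane is determined by the polar part of $\iota^*\sigma$, and the only constraint on this polar part is admissibility. For compact branes, small deformations in a full neighbourhood are classified by $H^1(A_L)$. The examples show that cleanness is needed for the first statement and locality for the second.

Two questions are not settled here. We have computed the $L_\infty$-algebra only for branes with boundary, and not at a self-crossing of $D$. We also do not know whether arbitrary Hamiltonian isotopies can be allowed for connected orientable branes with boundary of positive genus in dimension four.

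\end{document}
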